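\documentclass[12pt,reqno]{amsart}
\usepackage{amscd,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lto}{\longmapsto}
\newcommand{\coD}{{\mathrm{co}\,D}}
\newcommand{\sw}[1]{_{(#1)}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title[Bundles with homogeneous fibres: a short proof]{A short proof of the
structure theorem for noncommutative bundles with homogeneous fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the structure theorem of Brzezi\'nski
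and Szyma\'nski for noncommutative bundles with homogeneous fibres, and of its
refinement for bundles with a Hopf algebra symmetry. The restricted Galois map is
inverted explicitly, and both descriptions of the fibre product of the total space
are then obtained by taking kernels in one commutative square. The axioms of an
entwining structure, right flatness of the principal bundle and the antipode are
not needed.
\end{abstract}

\maketitle

\section{Introduction}
Galois-type extensions have served as noncommutative principal bundles since the
work of Schneider \cite{Sch}. The passage from Hopf algebras to coalgebras in
\cite{BrzMaj}, \cite{BrzHaj:coa} led to the {\em principal coalgebra extensions} of
\cite{BrzHaj:Che}, on which Brzezi\'nski and Szyma\'nski \cite{BrzSzy} based a theory
of bundles with homogeneous fibres. To a principal $C$-extension $B\subseteq P$ and
a coalgebra map $C\to D$ they attach a total space $A\subseteq P$ and a fibre
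$X\subseteq C$. Their main theorem identifies $A$ with the module associated to $X$,
shows that it is projective over $B$, and computes two tensor products with $A$. A
second theorem computes $A\ot_BA$ when a Hopf algebra symmetry is present. Our purpose
is to prove both theorems, in full, directly from the definitions.

The proof in \cite[Section~4]{BrzSzy} draws on two earlier results: the canonical
entwining map satisfies the axioms of an entwining structure
\cite[Theorem~2.7]{BrzHaj:coa}, and a principal extension is projective also as a
{\em right} $B$-module \cite[Theorem~2.5]{BrzHaj:Che}. The second result gives
$P\ot_BA\cong P\ot X$. A calculation with the entwining map and its inverse shows
that this isomorphism is left $D$-colinear, and four inclusions, each checked with
the inverse of the antipode, then yield the Hopf algebraic version. For nested pairs
of quantum homogeneous spaces, Carotenuto and \'O~Buachalla \cite[Section~3]{CarOBu}
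derive corresponding statements from Takeuchi's equivalence. We know of no other
proof in the general case.

The argument below needs neither of the two quoted results, nor the calculations that
follow them. It rests on the observation that the two subspaces of $P\ot X$ to be
identified have the same form. Each is the kernel of
$(F\ot\id)\circ(\id\ot\Delta)$, for a map $F$ on $P\ot C$ which is right $P$-linear by
construction. For {\em every} right $P$-linear $F$, this kernel is found by a one-line
computation. The two theorems thus correspond to two choices of $F$, and several
hypotheses of the second turn out to be superfluous.

The individual tools are not new. Comparing two kernels through the Galois map is the
usual way to prove the structure theorem for flat Galois extensions and corings; see
\cite{Sch}, \cite[Section~5]{Brz:cor}, \cite[Section~3]{Cae}. Working with the
$P$-bimodule $P\ot C$ in place of the entwining map is Takeuchi's point of view,
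recorded in \cite[Section~2]{Brz:cor}. When $F$ is the inverse of the entwining map,
our identity \eqref{Ff} is the known relation between the left and right Galois maps
\cite[Section~1]{SchSch}. The map $\ell$ that we use to invert the restricted Galois
map is the strong connection formula of \cite[Lemma~2.3]{BrzHaj:Che}. Finally, the
arguments for the first two assertions of Theorem~\ref{thm.main} are in substance
those of \cite{BrzSzy}, as is the idea of using the flatness of $A$ for the last one.

Section~\ref{sec.results} contains the definitions, the two theorems and the
statement about kernels. Section~\ref{sec.ex} tests the hypotheses on two small
examples. The proofs, which do not depend on the examples, occupy
Section~\ref{sec.proofs}.

\section{The kernel argument: results}\label{sec.results}
We begin by fixing the notation, which follows \cite{BrzSzy}. Vector spaces and
undecorated tensor products are taken over a field $\K$. Algebras are associative and
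unital, and coalgebras are coassociative, with comultiplication $\Delta$ and counit
$\eps$.

\begin{defi}\label{def.Gal}
Suppose that an algebra $P$ carries a right coaction $\varrho:P\to P\ot C$ of a
coalgebra $C$, and put
$$
B=\{b\in P\;|\;\varrho(bp)=b\varrho(p)\mbox{ for all }p\in P\},
$$
where $P$ multiplies $P\ot C$ from the left in the first factor. We call
$B\subseteq P$ a {\em copointed $C$-Galois extension} if $\varrho(1)=1\ot e$ for a
group-like $e\in C$, and the {\em Galois map}
$$
\can:P\ot_BP\lra P\ot C,\qquad p\ot q\lto p\varrho(q),
$$
is a bijection. \hfill$\Box$
\end{defi}

The Galois map is left $P$-linear and right $C$-colinear, with $C$ coacting on the
last factor. We use it to carry the right multiplication of $P\ot_BP$ over to
$P\ot C$:
\begin{equation}\label{action}
z\cdot q:=\can\left(\can^{-1}(z)\,q\right),\qquad z\in P\ot C,\ q\in P.
\end{equation}
From now on $P\ot C$ is a right $P$-module in this way. The {\em canonical entwining
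map} is
\begin{equation}\label{psi}
\psi:C\ot P\lra P\ot C,\qquad c\ot q\lto(1\ot c)\cdot q.
\end{equation}

\begin{defi}\label{def.princ}
A copointed $C$-Galois extension is {\em equivariantly projective} if the
multiplication $B\ot P\to P$ has a left $B$-linear, right $C$-colinear section
$\sigma:P\to B\ot P$. It is {\em principal} if, in addition, $\psi$ is bijective.
\hfill$\Box$
\end{defi}

Fix a coalgebra map $\pi:C\to D$, and write $\bar e=\pi(e)$ and
$\bar\varrho=(\id\ot\pi)\circ\varrho$. The total space and the fibre are
$$
A=\{a\in P\;|\;\bar\varrho(a)=a\ot\bar e\},\qquad
X=\{x\in C\;|\;(\id\ot\pi)\Delta(x)=x\ot\bar e\}.
$$
One has $BA\subseteq A$ and $\Delta(X)\subseteq C\ot X$; see \eqref{incl}. The
relevant cotensor products are
$$
\begin{aligned}
P\,\Box_CX&=\{z\in P\ot X\;|\;(\varrho\ot\id)(z)=(\id\ot\Delta)(z)\},\\
P\,\Box_DX&=\{z\in P\ot X\;|\;(\bar\varrho\ot\id)(z)
   =(\id\ot\pi\ot\id)(\id\ot\Delta)(z)\}.
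\end{aligned}
$$
For a principal extension there are also the maps
$$
\begin{aligned}
\lambda&:P\lra C\ot P, & \lambda(p)&=\psi^{-1}(p\ot e),\\
\Lambda&:P\ot X\lra D\ot P\ot X,\quad &
\Lambda&=\left(\left((\pi\ot\id)\circ\psi^{-1}\right)\ot\id\right)\circ(\id\ot\Delta).
\end{aligned}
$$
They are left coactions (Lemma~\ref{lem.coact}), and give rise to the spaces of
coinvariants
$$
\begin{aligned}
\bar A&=\{p\in P\;|\;(\pi\ot\id)\lambda(p)=\bar e\ot p\},\\
{}^\coD(P\ot X)_{\bar e}&=\{z\in P\ot X\;|\;\Lambda(z)=\bar e\ot z\}.
\end{aligned}
$$
If $N$ is a right $B$-submodule of $P$, the {\em restriction} of $\can$ to $N\ot_BA$
means its composite with the natural map $N\ot_BA\to P\ot_BP$. Whenever the
restriction is injective, so is this natural map.

The following are Theorems~2.3 and~2.4 of \cite{BrzSzy}.

\begin{theo}[Brzezi\'nski--Szyma\'nski]\label{thm.main}
For every principal $C$-extension $B\subseteq P$ and every coalgebra map
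$\pi:C\to D$:
\begin{enumerate}
\item $\varrho$ restricts to a left $B$-module isomorphism $A\cong P\,\Box_CX$;
\item the left $B$-module $A$ is projective;
\item $\can$ restricts to a left $P$-module isomorphism $P\ot_BA\cong P\ot X$;
\item $\can$ restricts to an isomorphism
$\bar A\ot_BA\cong{}^\coD(P\ot X)_{\bar e}$.
\end{enumerate}
\end{theo}

\begin{theo}[Brzezi\'nski--Szyma\'nski]\label{thm.DK}
In the situation of Theorem~\ref{thm.main}, let $H$ be a Hopf algebra with bijective
antipode, and suppose that
\begin{enumerate}
\item[(a)] a coaction $\delta:P\to P\ot H$ makes $P$ a right $H$-comodule algebra;
\item[(b)] $H$ acts on $C$ from the right, making it a module coalgebra;
\item[(c)] $H$ acts on $D$ from the right, and $\pi$ is $H$-linear;
\item[(d)] $\can$ is right $P$-linear for the diagonal action, that is,
\eqref{action} is given by
$$
(p\ot c)\cdot q=\sum_ipq_i\ot c\cdot h_i,\qquad\mbox{where }
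\delta(q)=\sum_iq_i\ot h_i.
$$
\end{enumerate}
Then:
\begin{enumerate}
\item $B\subseteq A\subseteq P$ is a chain of subalgebras;
\item $\can$ restricts to an isomorphism $A\ot_BA\cong P\,\Box_DX$.
\end{enumerate}
\end{theo}

The last assertions of the two theorems are both special cases of the next statement.

\begin{prop}\label{prop.ker}
Let $B\subseteq P$ be an equivariantly projective copointed $C$-Galois extension and
$\pi:C\to D$ a coalgebra map. For a homomorphism of right $P$-modules
$F:P\ot C\to M$, set
$$
P_F=\{p\in P\;|\;F(p\ot e)=0\},\qquad
\widehat F=(F\ot\id)\circ(\id\ot\Delta):P\ot C\lra M\ot C.
$$
Then $P_F$ is a right $B$-submodule of $P$, and $\can$ restricts to an isomorphism
$$
P_F\ot_BA\cong\{z\in P\ot X\;|\;\widehat F(z)=0\}.
$$
\end{prop}

\begin{rema}\label{rem.hyp}
The proofs use less than the theorems assume. Bijectivity of $\psi$ enters only in
Theorem~\ref{thm.main}(4), whose formulation requires it. The hypotheses on $H$ in
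Theorem~\ref{thm.DK} enter only through the following consequence:
\begin{itemize}
\item[($*$)] $P\ot D$ has a right $P$-module structure for which
$\id\ot\pi:P\ot C\to P\ot D$ is right $P$-linear.
\end{itemize}
In particular, $H$ may be any bialgebra, and in (b) it is enough that $C$ be an
$H$-module.
\end{rema}

\section{Examples}\label{sec.ex}
Two bundles over a point show that the assumptions in Remark~\ref{rem.hyp} are
strictly weaker than the original ones, and that ($*$) cannot be omitted.

\subsection{A Hopf algebra with an arbitrary antipode}\label{sec.Hopf}
Let $P=C=H$ be a Hopf algebra with antipode $S$, and let $\varrho=\delta=\Delta$,
written $\Delta(h)=\sum h\sw1\ot h\sw2$. Then $B=\K$, $e=1$ and
$\can^{-1}(p\ot h)=\sum pS(h\sw1)\ot h\sw2$, and one can take $\sigma(p)=1\ot p$. The
action \eqref{action} is diagonal, so ($*$) holds when $D$ is the quotient of $H$ by
a coideal which is a right ideal. Here $A=X$, and we obtain
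$X\ot X\cong H\,\Box_DX$, a restriction of the familiar isomorphism
$X\ot H\cong H\,\Box_DH$ (see \cite[Section~6]{SchSch}).

The map $\can^{-1}\circ\psi$ is the bijection $h\ot p\mapsto\sum h\sw1\ot h\sw2p$
followed by $S\ot\id$. The extension is therefore principal exactly when $S$ is
bijective, which need not be the case \cite{Tak}.

\subsection{Laurent polynomials}
Keep the extension of Section~\ref{sec.Hopf}, with $H=\K[u,u^{-1}]$ and $u$
group-like. Let $D$ have a basis of two group-like elements $\bar e$ and $d$, and put
$\pi(u^n)=\bar e$ for $n\geq0$ and $\pi(u^n)=d$ for $n<0$. Since
$$
\can(u^m\ot u^k)=u^{m+k}\ot u^k,\qquad\psi^{-1}(u^n\ot u^k)=u^{k-n}\ot u^n,
$$
we have $A=X=\K[u]$ and $\bar A=\K[u^{-1}]$. Both $\can(\bar A\ot A)$ and
${}^\coD(P\ot X)_{\bar e}$ are spanned by the $u^n\ot u^k$ with $k\geq0$ and
$n\leq k$, in agreement with Theorem~\ref{thm.main}(4). However, $1\ot u$ lies in
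$P\,\Box_DX$ and not in $\can(A\ot A)$. Thus, without ($*$), the second conclusion of
Theorem~\ref{thm.DK} can fail even when the first one holds.

\section{The kernel argument: proofs}\label{sec.proofs}
Throughout, $B\subseteq P$ is an equivariantly projective copointed $C$-Galois
extension with section $\sigma$, and $\pi:C\to D$ is a coalgebra map. We write
$\varrho(p)=\sum p\sw0\ot p\sw1$, and likewise for other right coactions and for
$\Delta$. Note that $\varrho(b)=b\varrho(1)=b\ot e$ for $b\in B$, so that
$B\subseteq A$.

For a right $C$-comodule $V$, let $V^\pi$ be the kernel of
$v\mapsto\sum v\sw0\ot\pi(v\sw1)-v\ot\bar e$. Thus $A=P^\pi$ and $X=C^\pi$. A colinear
map $V\to W$ sends $V^\pi$ into $W^\pi$. Moreover, $(U\ot V)^\pi=U\ot V^\pi$ for any
vector space $U$, because tensoring over a field is exact. We apply this to the
multiplication $B\ot P\to P$, to $\Delta$, $\varrho$ and $\sigma$, and to
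$$
\ell:P\ot C\lra P\ot P,\qquad\ell\left(\can(p\ot q)\right)=p\,\sigma(q),
$$
which is well defined since $\sigma$ is left $B$-linear. All five maps are colinear
for the coactions on the last factor, and hence
\begin{equation}\label{incl}
\begin{gathered}
BA\subseteq A,\qquad\Delta(X)\subseteq C\ot X,\qquad\varrho(A)\subseteq P\ot X,\\
\sigma(A)\subseteq B\ot A,\qquad\ell(P\ot X)\subseteq P\ot A.
\end{gathered}
\end{equation}

\begin{lemm}\label{lem.three}
Assertions {\rm(1)--(3)} of Theorem~\ref{thm.main} hold.
\end{lemm}
\begin{proof}
(1) An element $z\in P\ot C$ satisfies $(\varrho\ot\id)(z)=(\id\ot\Delta)(z)$ if and
only if it lies in $\varrho(P)$: use coassociativity in one direction, and apply
$\id\ot\id\ot\eps$ in the other. As $\varrho$ is a left $B$-linear comodule
isomorphism of $P$ onto $\varrho(P)$, the claim follows from
$$
P\,\Box_CX=\varrho(P)\cap(P\ot X)=\varrho(P)^\pi=\varrho(A).
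$$

(2) By \eqref{incl}, $\sigma$ restricts to a $B$-linear section of $B\ot A\to A$. So
$A$ is a direct summand of the free module $B\ot A$.

(3) By \eqref{incl}, $\can$ restricts to a left $P$-linear map
$\chi:P\ot_BA\to P\ot X$, and $\ell$ followed by the projection $P\ot A\to P\ot_BA$
gives a map $\chi':P\ot X\to P\ot_BA$. For $a\in A$, write
$\sigma(a)=\sum_ib_i\ot a_i$ with $b_i\in B$ and $a_i\in A$. Then
$$
\chi'\chi(p\ot_Ba)=\sum_ipb_i\ot_Ba_i=p\ot_B\sum_ib_ia_i=p\ot_Ba.
$$
The same calculation, with $P$ in place of $A$, shows that the class of $\ell(z)$ in
$P\ot_BP$ is $\can^{-1}(z)$ for all $z\in P\ot C$. Hence $\chi\chi'=\id$ as well.
\end{proof}

We now bring in the right action. Since $\can(p\ot1)=p\ot e$, definition
\eqref{action} gives
\begin{equation}\label{gen}
(p\ot e)\cdot q=p\varrho(q),\qquad p,q\in P.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop.ker}]
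Define $f:P\to M$ by $f(p)=F(p\ot e)$. Applying $F$ to \eqref{gen}, we get
\begin{equation}\label{Ff}
F(p\varrho(q))=f(p)\cdot q,\qquad p,q\in P.
\end{equation}
For $q\in B$ this says that $f$ is right $B$-linear, so $P_F=\ker f$ is a right
$B$-submodule. For arbitrary $q$, coassociativity and \eqref{Ff} yield
\begin{equation}\label{key}
\widehat F(p\varrho(q))=\sum F\left(p\varrho(q\sw0)\right)\ot q\sw1
=\sum f(p)\cdot q\sw0\ot q\sw1.
\end{equation}
The functor $M\ot_P-$ turns the isomorphism $\chi$ of Lemma~\ref{lem.three} into the
isomorphism
$$
\chi_M:M\ot_BA\lra M\ot X,\qquad m\ot a\lto\sum m\cdot a\sw0\ot a\sw1,
$$
and \eqref{key} shows that the square
$$
\begin{CD}
P\ot_BA @>{f\ot_B\id}>> M\ot_BA\\
@V{\chi}V{\cong}V @V{\cong}V{\chi_M}V\\
P\ot X @>{\widehat F}>> M\ot X
\end{CD}
$$
commutes. So $\chi$ identifies the kernels of the two rows. The left $B$-module $A$
is projective, hence flat, and therefore the kernel of the upper row is $P_F\ot_BA$.
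\end{proof}

It remains to choose $F$. Let $P$ act on $P$, $C\ot P$ and $D\ot P$ by right
multiplication in the last factor. Then
\begin{equation}\label{linear}
\psi:C\ot P\to P\ot C,\qquad\varrho:P\to P\ot C,\qquad\id\ot\eps:P\ot C\to P
\end{equation}
are right $P$-linear: the first by \eqref{psi}, the second by \eqref{gen} with $p=1$,
and the third because $(\id\ot\eps)\circ\can$ is the multiplication $P\ot_BP\to P$.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Only (4) is left. By \eqref{linear}, the map
$$
F:P\ot C\lra D\ot P,\qquad
F(p\ot c)=(\pi\ot\id)\psi^{-1}(p\ot c)-\eps(c)\,\bar e\ot p,
$$
is right $P$-linear. We have $F(p\ot e)=(\pi\ot\id)\lambda(p)-\bar e\ot p$, so
$P_F=\bar A$. Also, $\widehat F(z)=\Lambda(z)-\bar e\ot z$ for $z\in P\ot X$.
Proposition~\ref{prop.ker} for this $F$ is assertion (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.DK}]
The right $P\ot H$-module $P\ot D$ is a right $P$-module through the algebra map
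$\delta$. By (c) and (d), $\id\ot\pi$ is right $P$-linear; this is condition ($*$).
By \eqref{linear}, $\bar\varrho$ is then right $P$-linear too, while applying
$\id\ot\pi$ to \eqref{gen} gives $(p\ot\bar e)\cdot q=p\bar\varrho(q)$. Hence, for
$a,a'\in A$,
$$
\bar\varrho(aa')=(a\ot\bar e)\cdot a'=a\bar\varrho(a')=aa'\ot\bar e.
$$
Together with $1\in B\subseteq A$, this proves (1). Next, the map
$$
F=\bar\varrho\circ(\id\ot\eps)-\id\ot\pi:P\ot C\lra P\ot D
$$
is right $P$-linear. We have $F(p\ot e)=\bar\varrho(p)-p\ot\bar e$, so $P_F=A$. Also,
$$
\widehat F(p\ot x)=\bar\varrho(p)\ot x-\sum p\ot\pi(x\sw1)\ot x\sw2,
$$
so the kernel of $\widehat F$ in $P\ot X$ is $P\,\Box_DX$.
Proposition~\ref{prop.ker} for this $F$ is assertion (2).
\end{proof}

These proofs treat $\lambda$ and $\Lambda$ simply as linear maps. That they are
coactions is known \cite{BrzSzy}, and it also follows from \eqref{key}. We include the
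argument so that the term `coinvariants' in Section~\ref{sec.results} is justified
without outside results.

\begin{lemm}\label{lem.coact}
If $\psi$ is bijective, then $\lambda$ is a left $C$-coaction and $\Lambda$ is a left
$D$-coaction.
\end{lemm}
\begin{proof}
Put $L=(\psi^{-1}\ot\id)\circ(\id\ot\Delta)$, and let $P$ act on its target
$C\ot(P\ot C)$ through \eqref{action}. By \eqref{gen}, equation \eqref{key} for
$F=\psi^{-1}$ reads
$$
L\left((p\ot e)\cdot q\right)=(\lambda(p)\ot e)\cdot q.
$$
The elements $(p\ot e)\cdot q$ span $P\ot C$, so $L$ is right $P$-linear. Since
$\psi(c\ot1)=1\ot c$, we have $L(1\ot c)=\sum c\sw1\ot1\ot c\sw2$, and acting with
$q$ gives $L\psi(c\ot q)=\sum c\sw1\ot\psi(c\sw2\ot q)$. Thus $L$ is the coaction
$\Delta\ot\id$ of $C\ot P$, transported along $\psi$. Its restriction to the
subcomodule $P\ot\K e\cong P$ is $\lambda$, and its restriction to the subcomodule
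$P\ot X$, pushed forward along $\pi$, is $\Lambda$.
\end{proof}

\end{document}
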